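\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Common frequent hypercyclicity for functions of an operator]
{Existence and non-existence of common frequently hypercyclic vectors for functions of an operator}
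\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a bounded operator on a complex Banach space. We prove that, up to unimodular factors, a vector can be frequently hypercyclic for $P(T)$ for at most countably many polynomials $P$. This extends a theorem of Bayart and Grivaux from the multiples of $T$ to all polynomials. It follows from a spectral non-existence criterion for smooth families of holomorphic functions of $T$, whose proof relies on the Beurling--Malliavin multiplier theorem. For the backward shift $B$ on $\ell^p$ or $c_0$ we prove matching existence results and obtain two characterizations. A relatively compact family of operators $P(B)$, whose symbols take a unimodular value in the unit disc, has a common frequently hypercyclic vector if and only if it is countable up to unimodular factors. A connected real-analytic family $(\phi_\lambda(B))$ of the same kind, with any number of parameters, has one if and only if all the $\phi_\lambda$ are unimodular on one and the same arc of the disc. The existence part of this last statement is a Wiener--Wintner type theorem which also applies to infinite-dimensional families.
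\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Banach or Fr\'echet space and let $T$ be an \emph{operator} on $X$, that is, a continuous linear self-map. A vector $x\in X$ is \emph{hypercyclic} for $T$ when its orbit $\{T^nx:n\geq0\}$ is dense. Following Bayart and Grivaux \cite{BG}, it is \emph{frequently hypercyclic} when
\[
\liminf_{N\to\infty}\frac1N\,\#\{n\leq N: T^nx\in V\}>0
\]
for every non-empty open set $V\subset X$. We write $FHC(T)$ for the set of such vectors. A \emph{common} frequently hypercyclic vector for a family $(T_\lambda)_{\lambda\in\Lambda}$ is an element of $\bigcap_\lambda FHC(T_\lambda)$.

The search for common vectors goes back to Godefroy and Shapiro \cite{GS}. Their examples, convolution operators and adjoint multipliers, are holomorphic functions $\phi(T)$ of one operator: differentiation in the first case, the backward shift $B(x_k)_{k\geq 0}=(x_{k+1})_{k\geq0}$ in the second. For hypercyclicity, a large theory has grown out of the work of Abakumov and Gordon \cite{AG} and of Costakis and Sambarino \cite{CS}. It rests on the Baire theorem, which is of no use here because $FHC(T)$ is meager. Invariant measures do not replace it either, since those of $2B$ and $3B$ which do not charge $0$ are mutually singular \cite{GMM}. The frequent problem is well understood for the symbols $\phi(z)=\lambda z$.

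\begin{theorem}\label{thm:known}
Let $T$ be an operator on a complex Banach space.
\begin{enumerate}[$(a)$]
\item \textup{(\cite{BG}, \cite[Proposition 6.4]{Bay})} If $\Lambda\subset(0,+\infty)$ is uncountable, then $\bigcap_{\lambda\in\Lambda}FHC(\lambda T)=\varnothing$.
\item \textup{(\cite[Theorem 6.28]{BM})} If $|\xi|=1$, then $FHC(\xi T)=FHC(T)$.
\item \textup{(\cite{CEMM})} For $\Lambda\subset(1,+\infty)$, the operators $\lambda B$, $\lambda\in\Lambda$, have a common frequently hypercyclic vector in $\ell^p$ if and only if $\Lambda$ is countable and relatively compact in $(1,+\infty)$.
\end{enumerate}
\end{theorem}

Beyond multiples, sufficient conditions for finite or countable families are given in \cite{CEMM}, in \cite{BGMM}, and, for polynomials of weighted shifts, by Mouze and Munnier \cite{MM}. Uncountable families with a common vector have been obtained from semigroups \cite{CMP} and from groups, such as the translations of $H(\C)$ \cite{Bay}, and from weighted shifts with comparable weights \cite{GMM}.

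Recently, Costa, Ernst, Mestiri and Mouze \cite{Source} looked for a general principle governing uncountable families. They attach to a family a function $F(n)$ which measures the Lipschitz dependence of $T_\lambda^n$ on $\lambda$. They obtain common frequently hypercyclic vectors, under summability assumptions, when $F$ is bounded \cite[Theorem 4.2]{Source}. They exclude them when the sets $\{\lambda:T_\lambda^nx\in V\}$ have measure tending to zero at some rate, which happens for weighted shifts with $F$ unbounded \cite[Section 3.3]{Source}.

These results leave aside families as simple as $(\lambda I+B)_\lambda$. There $F$ is unbounded, but $\lambda\mapsto(\lambda I+B)^nx$ may oscillate, and the parameters for which it is close to a given vector need not be close to each other. For the same reason the proof of Theorem~\ref{thm:known}$(a)$, which shows that distinct multiples have almost disjoint return sets, does not extend. We are led to the following questions.

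\begin{question}\label{Q1}
Can uncountably many polynomials of an operator, no two of them rotations of each other, share a frequently hypercyclic vector?
\end{question}

\begin{question}\label{Q2}
Which families of holomorphic functions of $B$ share a frequently hypercyclic vector? Is the answer determined by the growth of $F$?
\end{question}

Our first theorem settles Question~\ref{Q1}, with no assumption on the operator.

\begin{theorem}\label{thm:poly}
Let $T$ be an operator on a complex Banach space $X$ and let $x\in X$. Up to multiplication by unimodular constants, there are at most countably many polynomials $P$ such that $x\in FHC(P(T))$.
\end{theorem}

To state our answers to Question~\ref{Q2}, let $B$ act on the complex space $\ell^p$, $1\leq p<+\infty$, or $c_0$. Let $\D$ be the open unit disc and $\T$ its boundary. Fix a connected open set $\Omega\supset\overline\D$ and put
\[
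\HH=\{\phi\in H(\Omega):\phi\text{ is non-constant and }\phi(\D)\cap\T\neq\varnothing\},
\]
with the topology of locally uniform convergence. On $\ell^2$, these are exactly the symbols in $H(\Omega)$ for which $\phi(B)$ is hypercyclic \cite{GS}.

\begin{theorem}\label{thm:polyB}
Let $\mathcal P$ be a set of polynomials contained in a compact subset of $\HH$. Then $\bigcap_{P\in\mathcal P}FHC(P(B))\neq\varnothing$ if and only if $\mathcal P$ is countable up to unimodular factors.
\end{theorem}

For general symbols a second mechanism appears. By an \emph{arc} we mean the image of a non-constant real-analytic map $[0,1]\to\D$.

\begin{theorem}\label{thm:analytic}
Let $\Lambda\subset\R^d$ be open and connected, and let $(\phi_\lambda)_{\lambda\in\Lambda}\subset\HH$ be such that $(\lambda,z)\mapsto\phi_\lambda(z)$ is real-analytic on $\Lambda\times\Omega$. The following are equivalent.
\begin{enumerate}[$(i)$]
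\item The operators $\phi_\lambda(B)$, $\lambda\in\Lambda$, have a common frequently hypercyclic vector.
\item The same holds for $\lambda$ in some measurable set of positive Lebesgue measure.
\item There is an arc on which $|\phi_\lambda|=1$ for every $\lambda\in\Lambda$.
\end{enumerate}
If $d=1$ and $(iii)$ fails, then no uncountable set of parameters has a common frequently hypercyclic vector, while every countable relatively compact subset of $\Lambda$ has one.
\end{theorem}

For functions of an operator, then, the decisive quantity is the motion of the level curve $\{|\phi_\lambda|=1\}$, and not the growth of $F$. Example~\ref{ex:two} gives two families with $F(n)=n$ and opposite behavior.

Section~\ref{sec:non} contains the main work. We prove a non-existence criterion for smooth families of functions of an arbitrary operator (Theorem~\ref{thm:main}) and deduce Theorem~\ref{thm:poly}. In Section~\ref{sec:countable} we construct common vectors for countable families, which gives Theorem~\ref{thm:polyB}. In Section~\ref{sec:uncountable} we show that one vector serves all the operators having a given analytic curve of unimodular eigenvectors, and we prove Theorem~\ref{thm:analytic}. Section~\ref{sec:open} lists what remains open.

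We write $\D(\zeta,\rho)$ for an open disc and $|E|$ for the Lebesgue measure of $E\subset\R$. The relation $a\lesssim b$ means that $a\leq Cb$ for a constant $C$ independent of the running variables.

\section{Non-existence results}\label{sec:non}

In this section $T$ is an operator on a complex Banach space $X$, $\Omega$ is a connected open set containing $\sigma(T)$, and $f(T)$ is defined by the holomorphic functional calculus.

Let us first describe the idea. If $x$ had a component along an eigenvector with eigenvalue $w$, where $|\phi(w)|=1<|\psi(w)|$, then its orbit under $\psi(T)$ would be unbounded. So a vector which suits many symbols should only involve points $w$ at which $|\phi_\lambda(w)|$ is stationary in $\lambda$. If there are finitely many such points, the orbit should look locally like a finite trigonometric sum, which a frequently hypercyclic orbit cannot do.

There are, however, no spectral projections, and the orbits are bounded only part of the time. Moreover, comparing two symbols at distance $\eta$ near time $n$ gives information on windows of length about $\eta n$. In a thin parameter set, the distances available in different directions have unrelated sizes. We combine these scales by means of a single test sequence, provided by the following theorem.

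\begin{theorem}[Beurling--Malliavin \cite{BeMa}, see also \cite{Koo}]\label{thm:BM}
Let $\omega:\R\to[0,+\infty)$ be Lipschitz with $\int_\R\frac{\omega(s)}{1+s^2}ds<+\infty$, and let $\beta>0$. There is a non-zero entire function $\Phi$ of exponential type at most $\beta$ such that $|\Phi|\leq e^{-\omega}$ on $\R$.
\end{theorem}

Like every non-zero function of exponential type which is bounded on $\R$, such a $\Phi$ satisfies $\int_\R\frac{|\log|\Phi(s)||}{1+s^2}ds<+\infty$ (see \cite{Koo}). In particular,
\begin{equation}\label{eq:logint}
\int_{-R}^R\big|\log|\Phi(s)|\big|\,ds=o(R^2)\qquad(R\to+\infty).
\end{equation}

\subsection{Technical lemmas}

We begin with a consequence of the classical weak type inequality.

\begin{lemma}\label{lem:slow}
For each $r\in\N$ there is $C_r>0$ with the following property. If $G$ is a polynomial of degree at most $D$, where $D\geq1$, and if $0<\gamma<1$, then all but at most $C_rD/\gamma$ integers $k$ satisfy
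\[
|G(k+l)-G(k)|\leq\gamma|G(k)|\qquad(0\leq l\leq r).
\]
\end{lemma}

\begin{proof}
We may assume that $G$ is non-constant. On $\R$ we have $G'/G=\sum_j(s-z_j)^{-1}$, the $z_j$ being the zeros of $G$. The imaginary part has $L^1$ norm at most $\pi D$. The real part is, up to a constant factor, the Hilbert transform of a positive measure of mass at most $D$, namely a sum of Poisson kernels and point masses. By Kolmogorov's weak type inequality, the set $E=\{s\in\R:|G'(s)|\geq\frac\gamma{2r}|G(s)|\}$ has measure $\lesssim rD/\gamma$. It is defined by a polynomial inequality of degree at most $2D$, so it has at most $2D$ components. Hence $[k,k+r]$ meets $E$ for at most $|E|+2D(r+1)$ integers $k$. For any other $k$, we have $G(k+l)/G(k)=e^u$ with $|u|\leq\gamma/2$, and $|e^u-1|\leq\gamma$.
\end{proof}

The following setting is in force until the end of this subsection.

\begin{notation}\label{not:comp}
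Fix $x\in X$ with $\|x\|\leq1$, a non-constant $\phi\in H(\Omega)$, functions $b_0,\dots,b_d\in H(\Omega)$, and $\kappa\geq1$ such that $S=\phi(T)$ satisfies $\|S\|\leq e^\kappa$. A \emph{comparison sequence} consists, for each $q\in\N$, of positive integers $M$ and $W\leq n$, numbers $\eta_j>0$, functions $\psi_j\in H(\Omega)$ for $0\leq j\leq d$, and a function $\omega:\R\to[0,+\infty)$. The dependence on $q$ is omitted from the notation, and limits are taken as $q\to\infty$. With $K_j=\lceil\eta_jn\rceil$, we require for all $j$:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $\eta_j\to0$ and $(\psi_j-\phi)/\eta_j\to b_j$ in $H(\Omega)$;
\item\label{C2} $M\to\infty$, $K_j/M\to\infty$ and $\frac Wn\log\frac W{K_j}\to+\infty$;
\item\label{C3} $\omega$ is $\kappa$-Lipschitz and $\sum_q\int_\R\frac{\omega(Ms)}{M}\frac{ds}{1+s^2}<+\infty$;
\item\label{C4} $\|S^{n+k}x\|\leq e^{\omega(k)}$ and $\|\psi_j(T)^{n+k}x\|\leq e^{\omega(k)}$ for $|k|\leq W$.
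\end{enumerate}
We put $y_k=S^{n+k}x$. A quantity is \emph{negligible} if it is $O(e^{-cM})$ for every $c>0$.
\end{notation}

By \ref{C2}, $W/K_j\to\infty$. Also, if a non-negative $\kappa$-Lipschitz function is at least $\veps(1+|s_0|)$ at a point $s_0$, where $\veps\leq1$, then its integral against $ds/(1+s^2)$ is at least $\veps^2/(8\kappa)$. So \ref{C3} gives, uniformly in $k$,
\begin{equation}\label{eq:small}
\omega(k)=o(M+|k|).
\end{equation}

We now build the test sequence. Applying Theorem~\ref{thm:BM} to a supremum of weights is in the spirit of an argument of Bourgain and Dyatlov \cite{BD}. The powers of $\sin s/s$ are the usual cutoffs of analytic microlocal analysis \cite{Hor}.

\begin{lemma}\label{lem:test}
Let $0<\alpha<1$ and $\beta=\alpha/(d+2)$. There is a non-zero entire function $\Phi$ of exponential type, bounded on $\R$ and independent of $q$, such that
\[
\chi(k)=\Phi(k/M)^M\prod_{j=0}^d\Big(\frac{\sin(\beta k/K_j)}{\beta k/K_j}\Big)^{K_j}
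\qquad\text{and}\qquad
\widehat\chi(\theta)=\sum_{k\in\mathbb Z}\chi(k)e^{ik\theta}
\]
have the following properties.
\begin{enumerate}[$(a)$]
\item We have $|\chi(k)|e^{\omega(k)}\leq(1+k^2/M^2)^{-M}$. The function $\widehat\chi$ vanishes for $\alpha\leq|\theta|\leq\pi$, is of class $C^{K_j}$ for each $j$, and $\|\widehat\chi^{(p)}\|_\infty\leq5M(K_j/\beta)^p$ for $0\leq p\leq K_j$.
\item Let $\zeta_0\in\T$ and $0<\rho\leq1$, and suppose that
\begin{equation}\label{eq:alpha}
8e^{2\kappa+2}\alpha\leq\rho^2.
\end{equation}
For a bounded holomorphic map $\Pi:\D(\zeta_0,\rho)\to\mathcal L(X)$, put
\[
\Pi[k]=\frac1{2\pi}\int_{-\alpha}^{\alpha}\widehat\chi(\theta)\,\Pi(\zeta_0e^{i\theta})\,(\zeta_0e^{i\theta})^{-k}\,d\theta .
\]
Then $\|\Pi[k]\|\,e^{\omega(k)}\leq5M\|\Pi\|_\infty(1+k^2/M^2)^{-M}$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega_*(s)=\sup_q\frac{\omega(Ms)}M+\log(1+s^2)$. By \eqref{eq:small} and \ref{C3}, this function is finite, $(\kappa+1)$-Lipschitz and integrable against $ds/(1+s^2)$. Let $\Phi$ be given by Theorem~\ref{thm:BM} for $2\omega_*$ and $\beta$. Put $\varrho(k)=M\omega_*(k/M)$. Then $\varrho$ is $(\kappa+1)$-Lipschitz,
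\[
\varrho(k)\geq\omega(k)+M\log(1+k^2/M^2),\qquad|\chi(k)|\leq|\Phi(k/M)|^M\leq e^{-2\varrho(k)}.
\]
This gives the first assertion of $(a)$. The formula for $\chi$ defines an entire function of type at most $\alpha$ which is $O(s^{-2})$ on $\R$, so the Paley--Wiener theorem and Poisson's formula give the support of $\widehat\chi$. For $p\leq K_j$, the product of $|k|^p$ by the $j$-th sine factor has modulus at most $(K_j/\beta)^p$. Since $\sum_k(1+k^2/M^2)^{-1}\leq5M$, the derivative bounds follow.

For $(b)$, write $\Pi(\zeta_0e^{i\theta})=\sum_{p\geq0}\Pi_p(e^{i\theta}-1)^p$ with $\|\Pi_p\|\leq\|\Pi\|_\infty\rho^{-p}$, and let
\[
c_{p,k}=\frac1{2\pi}\int_{-\alpha}^\alpha\widehat\chi(\theta)(e^{i\theta}-1)^pe^{-ik\theta}d\theta=\sum_{l=0}^p\binom pl(-1)^{p-l}\chi(k-l).
\]
The first expression gives $|c_{p,k}|\leq5M\alpha^p$. The second gives $|c_{p,k}|\leq(2e^{2\kappa+2})^pe^{-2\varrho(k)}$. Taking the geometric mean and using \eqref{eq:alpha}, we get $|c_{p,k}|\leq\sqrt{5M}(\rho/2)^pe^{-\varrho(k)}$. Summing over $p$ yields $\|\Pi[k]\|\leq2\sqrt{5M}\,\|\Pi\|_\infty e^{-\varrho(k)}$, which proves $(b)$.
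\end{proof}

Together with \ref{C4}, part $(b)$ shows that, if $\|\Pi\|_\infty$ stays bounded and $m/M\to\infty$, then
\begin{equation}\label{eq:tail}
\sum_{m\leq|k|\leq W}\|\Pi[k]\,y_k\|\lesssim M^2(1+m^2/M^2)^{1-M}\quad\text{is negligible.}
\end{equation}

For $f\in H(\Omega)$ and $w\in\Omega$, let $\mathcal D_f(w)$ be the value at $T$ of the function $z\mapsto\frac{f(w)-f(z)}{w-z}$. The next lemma is the place where two orbits are compared.

\begin{lemma}\label{lem:compare}
Let $\zeta_*\in\T$, $0<\rho\leq1/4$ and $\Delta=\D(\zeta_*,2\rho)$. Let $w$ be holomorphic near $\overline\Delta$, with values in $\Omega$, and such that $\phi(w(\zeta))=\zeta$. Assume that $\re(b_j/\phi)>0$ on $w(\overline\Delta)$ for some $j$, and that \eqref{eq:alpha} holds. Put $\Pi(\zeta)=w'(\zeta)\mathcal D_\phi(w(\zeta))$. Then $\sum_{-W\leq k<W}\Pi[k]y_k$ is negligible, uniformly for $\zeta_0\in\T\cap\D(\zeta_*,\rho)$.
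\end{lemma}

\begin{proof}
We drop the index $j$ and write $w$ for $w(\zeta)$. All estimates are uniform in $\zeta\in\Delta$ and hold for $q$ large. Choose $c>0$ with $\re(b/\phi)\geq3c$ on $w(\overline\Delta)$. Since $\eta n\sim K$, condition \ref{C1} gives
\begin{equation}\label{eq:gain}
|\zeta/\psi(w)|^n\leq e^{-2cK}.
\end{equation}
Let $m=LK$, where the integer $L$ will be chosen below, independently of $q$. By \eqref{eq:small}, $\omega(k)=o(K)$ for $|k|\leq m$.

Consider the functions $f(z)=\phi(z)/\phi(w)$ and $g(z)=\psi(z)/\psi(w)$, which both equal $1$ at $z=w$. Define vectors depending holomorphically on $\zeta$ by
\begin{align*}
U_p&=\Big(\frac{1-f^p}{w-z}\Big)(T)\,x=\sum_{0\leq k<p}\zeta^{-k-1}\mathcal D_\phi(w)S^kx,\\
V_p&=\Big(\frac{1-g^p}{w-z}\Big)(T)\,x=\sum_{0\leq k<p}\psi(w)^{-k-1}\mathcal D_\psi(w)\psi(T)^kx.
\end{align*}

\smallskip
\noindent\textbf{Step 1.} \emph{There is $C_1>0$, independent of $L$, such that}
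\begin{equation}\label{eq:cross}
\|U_p-V_p\|\leq|\zeta|^{-p}e^{C_1K}\qquad(|p-n|\leq m).
\end{equation}
By \ref{C1}, $g-f=\eta(w-z)G$, where $G$ stays in a bounded subset of $H(\Omega)$. Thus
\[
\frac{g^p-f^p}{w-z}=\sum_{l=1}^p\binom pl\eta^l(w-z)^{l-1}G^lf^{p-l},
\]
and, for a constant $C$,
\[
\|U_p-V_p\|\leq|\zeta|^{-p}\sum_{l=1}^p\binom pl(C\eta)^l\|S^{p-l}x\|.
\]
Note that $p\leq2n$. For $l\leq W/2$, conditions \ref{C3} and \ref{C4} give $\|S^{p-l}x\|\leq e^{o(K)+\kappa l}$. These terms contribute at most $e^{o(K)}(1+Ce^\kappa\eta)^p\leq e^{o(K)+2Ce^\kappa K}$. For $l>W/2$, we use $\|S^{p-l}x\|\leq e^{2\kappa n}$ and $\binom pl(C\eta)^l\leq(4eCK/W)^l$. These terms contribute at most $2e^{2\kappa n}(4eCK/W)^{W/2}$, which tends to $0$ by \ref{C2}. So \eqref{eq:cross} holds with $C_1=2Ce^\kappa+1$.

\smallskip
\noindent\textbf{Step 2.} Choose $0<\veps\leq\alpha$ such that $\veps/\beta\leq c/2$ and $e^{1+C_1}\veps/\beta\leq e^{-c/2}$. Then choose $L$ with $L\veps\geq C_1+c$. Put $P^\pm=\zeta^n(U_{n\pm m}-V_n)$. We claim that
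\begin{equation}\label{eq:Ppm}
\|P^\pm\|\leq2e^{C_1K}\ \text{ if }\ |\zeta|^{\pm1}\geq1,\qquad\quad\|P^\pm\|\leq2e^{-cK}\ \text{ if }\ |\zeta|=e^{\pm\veps}.
\end{equation}
For the first bound, write $P^\pm=\zeta^n(U_{n\pm m}-U_n)+\zeta^n(U_n-V_n)$. The first term is, up to sign, the sum of $\zeta^{-k-1}\mathcal D_\phi(w)y_k$ over $0\leq k<m$ for $P^+$, and over $-m\leq k<0$ for $P^-$. Its norm is therefore at most $e^{o(K)}$ when $|\zeta|^{\pm1}\geq1$. The second term is estimated by \eqref{eq:cross}.

For the second bound, write $P^\pm=\zeta^n(U_{n\pm m}-V_{n\pm m})+\zeta^n(V_{n\pm m}-V_n)$. By \eqref{eq:cross}, the first term has norm at most $e^{C_1K-\veps m}\leq e^{-cK}$. Since $\psi\to\phi$, we have $|\psi(w)|^{\pm1}\geq1$ when $|\zeta|=e^{\pm\veps}$. Arguing as before, with \ref{C4} for $\psi$, the second term has norm at most $|\zeta/\psi(w)|^ne^{o(K)}$. We conclude by \eqref{eq:gain}.

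\smallskip
\noindent\textbf{Step 3.} Put $H^\pm(\theta)=\zeta w'(\zeta)P^\pm(\zeta)$, where $\zeta=\zeta_0e^{i\theta}$. By \eqref{eq:alpha}, $H^\pm$ is holomorphic near the rectangle $|\re\theta|\leq\alpha$, $|\operatorname{Im}\theta|\leq\veps$. Since $P^+-P^-=\sum_{-m\leq k<m}\zeta^{-k-1}\mathcal D_\phi(w)y_k$, we have
\[
\sum_{-m\leq k<m}\Pi[k]y_k=\frac1{2\pi}\int_{-\alpha}^\alpha\widehat\chi\,(H^+-H^-)\,d\theta.
\]
We move these integrals off the real axis by an almost analytic extension of $\widehat\chi$. Let
\[
I^\pm(s)=\int_{-\alpha}^\alpha\sum_{p<K}\widehat\chi^{(p)}(\theta)\frac{(is)^p}{p!}\,H^\pm(\theta+is)\,d\theta .
\]
Differentiating and integrating by parts, we find
\[
(I^\pm)'(s)=-i\frac{(is)^{K-1}}{(K-1)!}\int_{-\alpha}^\alpha\widehat\chi^{(K)}(\theta)H^\pm(\theta+is)\,d\theta.
\]
We integrate from $s=0$ to $s=\mp\veps$. By Lemma~\ref{lem:test}$(a)$ and \eqref{eq:Ppm},
\[
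\|I^\pm(0)\|\lesssim Me^{K\veps/\beta}e^{-cK}+M\frac{(K\veps/\beta)^K}{K!}e^{C_1K}\lesssim Me^{-cK/2}.
\]
This is negligible because $K/M\to\infty$. The terms with $|k|\geq m$ are negligible by \eqref{eq:tail}.
\end{proof}

We now assume that there is a set $\Xi\subset\T$ of $r\geq1$ points such that
\begin{equation}\label{eq:Xi}
z\in\sigma(T),\ \phi(z)\in\T\setminus\Xi\ \implies\ \phi'(z)\neq0\ \text{ and }\ \max_j\re\frac{b_j(z)}{\phi(z)}>0.
\end{equation}
We fix $\ell\in X^*$ and put $a_m=\ell(S^mx)$.

\begin{lemma}\label{lem:Y}
Let $\Gamma\subset\T\setminus\Xi$ be compact. If $\alpha$ is small enough, then
\[
Y(\zeta)=\sum_{-W\leq k<W}\chi(k)a_{n+k}\zeta^{-k}
\]
is negligible, uniformly for $\zeta\in\Gamma$.
\end{lemma}

\begin{proof}
By compactness, it suffices to work near a fixed $\zeta_*\in\Gamma$. The equation $\phi(z)=\zeta_*$ has finitely many solutions in $\sigma(T)$, possibly none, and they are simple. Let $w_l$ be the corresponding branches of $\phi^{-1}$. By \eqref{eq:Xi}, if $\Delta=\D(\zeta_*,2\rho)$ is small, each $w_l$ satisfies the assumptions of Lemma~\ref{lem:compare}, with an index $j$ depending on $l$. Shrinking $\Delta$ further, there is a neighborhood $\Omega'$ of $\sigma(T)$ in which, for $\zeta\in\Delta$, the solutions of $\phi(z)=\zeta$ are exactly the $w_l(\zeta)$. Hence
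\[
u(z,\zeta)=\frac1{\zeta-\phi(z)}-\sum_l\frac{w_l'(\zeta)}{w_l(\zeta)-z}
\]
is holomorphic on $\Omega'\times\Delta$, and we may assume that $u(T,\cdot)$ is bounded on $\Delta$. Multiplying by $\zeta-\phi(z)$ and evaluating at $T$, we get
\begin{equation}\label{eq:identity}
I=\sum_lw_l'(\zeta)\mathcal D_\phi(w_l(\zeta))+u(T,\zeta)(\zeta-S).
\end{equation}

Let $\alpha$ satisfy \eqref{eq:alpha} and let $\zeta_0\in\T\cap\D(\zeta_*,\rho)$. We apply the linear map $\Pi\mapsto\ell\big(\sum_{-W\leq k<W}\Pi[k]y_k\big)$ to \eqref{eq:identity}. The left-hand side gives $Y(\zeta_0)$. Each term of the sum over $l$ gives a negligible quantity by Lemma~\ref{lem:compare}. For the last term $\Pi$, put $\widetilde\Pi(\zeta)=\zeta u(T,\zeta)$. Then $\Pi[k]y_k=\widetilde\Pi[k]y_k-\widetilde\Pi[k+1]y_{k+1}$. The sum telescopes to $\widetilde\Pi[-W]y_{-W}-\widetilde\Pi[W]y_W$, which is negligible by \eqref{eq:tail}.
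\end{proof}

It remains to see that such a sequence can rarely display the pattern $(0,\dots,0,1)$. The use of functions of small type to contradict frequent hypercyclicity goes back to Shkarin \cite{Shk}.

\begin{proposition}\label{prop:rare}
Assume \eqref{eq:Xi} and let
\[
A=\{m\geq0:|a_{m+l}|<2^{-r-2}\text{ for }0\leq l<r,\text{ and }|a_{m+r}-1|<1/4\}.
\]
For every $\delta>0$ there is $R\in\N$ such that, for all large $q$,
\[
\#\{k:|k|\leq RM,\ n+k\in A\}<2\delta RM.
\]
\end{proposition}

\begin{proof}
Since a Vandermonde matrix is invertible, there is $C_\Xi$ such that
\[
\sum_{\xi\in\Xi}|c_\xi|\leq C_\Xi\max_{0\leq l<r}\Big|\sum_{\xi\in\Xi}c_\xi\xi^l\Big|\qquad\text{for all }(c_\xi)\in\C^\Xi.
\]
We choose the constants in the following order. Let $\gamma=2^{-r-2}/(3+4C_\Xi)$. Let $0<\tau<\delta\gamma/(10(r+1)C_r)$ be so small that the sets $\{\xi e^{i\theta}:|\theta|<\tau\}$, $\xi\in\Xi$, are disjoint proper subarcs of $\T$. Let $\Gamma$ be the complement of their union. Let $\alpha\leq\tau$ be as in Lemma~\ref{lem:Y}; this determines $\Phi$. Finally, by \eqref{eq:logint}, let $R\in\N$ be such that the set $\{s\in[-R,R]:|\Phi(s)|<e^{-\tau R}\}$ has measure at most $\delta R/2$. Put $D=10\tau RM$.

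The last set is a finite union of intervals. Since $K_j/M\to\infty$, the sine factors of $\chi(k)$ are $e^{o(M)}$ for $|k|\leq RM$. Hence, for large $q$, all but at most $\delta RM$ of the integers $|k|\leq RM$ satisfy
\begin{equation}\label{eq:lower}
|\chi(k)|\geq e^{-2\tau RM}=e^{-D/5}.
\end{equation}

Let $|k|\leq RM+r$. By Fourier inversion and Lemma~\ref{lem:Y},
\[
\chi(k)=\frac1{2\pi}\int_{-\alpha}^\alpha\widehat\chi(\theta)e^{-ik\theta}d\theta,\qquad
\chi(k)a_{n+k}=\sum_{\xi\in\Xi}\frac{\xi^k}{2\pi}\int_{-\tau}^\tau Y(\xi e^{i\theta})e^{ik\theta}d\theta+O(e^{-D}).
\]
Both $\widehat\chi$ and $Y$ are $O(M)$, by Lemma~\ref{lem:test}$(a)$. In these integrals $|k\theta|\leq D/9$, so replacing $e^{\pm ik\theta}$ by its Taylor polynomial of degree $\lfloor D\rfloor$ changes it by at most $(e/9)^D\leq e^{-D}$. We obtain polynomials $G_0$ and $G_\xi$ of degree at most $D$ such that, for $|k|\leq RM+r$,
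\begin{equation}\label{eq:approx}
\chi(k)=G_0(k)+O(Me^{-D}),\qquad\chi(k)a_{n+k}=\sum_{\xi\in\Xi}\xi^kG_\xi(k)+O(Me^{-D}).
\end{equation}

Call an integer $k\in[-RM,RM]$ good if it satisfies \eqref{eq:lower} and the conclusion of Lemma~\ref{lem:slow} for each of these $r+1$ polynomials. The number of the other integers is at most $\delta RM+(r+1)C_rD/\gamma<2\delta RM$. So it suffices to show that $n+k\notin A$ when $k$ is good and $q$ is large.

Suppose that $k$ is good and $n+k\in A$. Then $|G_0(k)|\geq e^{-D/5}/2$, and $|a_{n+k+l}|\leq2$ for $0\leq l\leq r$. Put $c_\xi=\xi^kG_\xi(k)/G_0(k)$ and $c=\sum_\xi|c_\xi|$. Writing \eqref{eq:approx} at $k+l$ and dividing by $G_0(k)$, we get, for large $q$,
\[
\Big|a_{n+k+l}-\sum_{\xi\in\Xi}c_\xi\xi^l\Big|\leq\gamma(3+c)\qquad(0\leq l\leq r).
\]
The indices $l<r$ give $c\leq C_\Xi(1+\gamma(3+c))$, whence $c\leq4C_\Xi$. Now let $\sum_{l=0}^rQ_lz^l=\prod_{\xi\in\Xi}(z-\xi)$, so that $Q_r=1$ and $\sum_l|Q_l|\leq2^r$. It follows that
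\[
\Big|\sum_{l=0}^rQ_la_{n+k+l}\Big|\leq2^r\gamma(3+4C_\Xi)=\frac14.
\]
By the definition of $A$, the left-hand side is at least $\frac34-2^r2^{-r-2}=\frac12$, a contradiction.
\end{proof}

\subsection{A spectral non-existence criterion}

Let $E\subset\R^d$ and $\lambda\in E$. A \emph{tangent direction} of $E$ at $\lambda$ is a limit of vectors $(\mu-\lambda)/|\mu-\lambda|$ with $\mu\to\lambda$ in $E\setminus\{\lambda\}$. We call $\lambda$ a \emph{corner} of $E$ if $0$ is not in the convex hull of these directions. Isolated points are corners. The following fact is classical.

\begin{lemma}\label{lem:corner}
A subset of $\R^d$ has at most countably many corners.
\end{lemma}

\begin{proof}
The tangent directions at a corner $\lambda$ form a compact set, on which some linear form with rational coefficients is negative. There is then a ball with rational center and radius, containing $\lambda$, in which $\lambda$ is the only point of $E$ maximizing this form. The form and the ball determine $\lambda$.
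\end{proof}

Let $\Lambda\subset\R^d$ be open and let $(\phi_\lambda)_{\lambda\in\Lambda}\subset H(\Omega)$ be such that $(\lambda,z)\mapsto\phi_\lambda(z)$ is of class $C^1$. Denoting by $\partial_v$ the derivative in $\lambda$ along $v\in\R^d$, we put
\[
\Sigma_\lambda(v)=\Big\{z\in\sigma(T):|\phi_\lambda(z)|=1\text{ and }\re\frac{\partial_v\phi_\lambda(z)}{\phi_\lambda(z)}=0\Big\}.
\]
These are the points of the spectrum where the level curve $\{|\phi_\lambda|=1\}$ is stationary in the direction $v$. We say that $\lambda$ is \emph{transversal} if $\sup_{v\neq0}\#\Sigma_\lambda(v)<+\infty$. For $d=1$, this just means that $\Sigma_\lambda(1)$ is finite.

\begin{theorem}\label{thm:main}
For every $x\in X$, there are at most countably many transversal parameters $\lambda$ such that $x\in FHC(\phi_\lambda(T))$.
\end{theorem}

\begin{proof}
We may assume that $X\neq\{0\}$ and $\|x\|\leq1$. Fix a free ultrafilter $\U$ on $\N$. For $\mu\in\Lambda$, let
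\[
\mathcal N_\mu=\{m\geq0:\|\phi_\mu(T)^mx\|\leq1\},\qquad
Z_\mu=\Big\{s\in[0,1]:\lim_{N\to\U}\dist\big(s,\tfrac1N\mathcal N_\mu\big)=0\Big\}.
\]
The distance functions are $1$-Lipschitz and bounded on $[0,1]$, so they converge uniformly along $\U$, and $Z_\mu$ is closed. For $q\in\N$ and an open interval $J\subset(0,1)$ with rational endpoints, let
\[
\Lambda(J,q)=\{\mu\in\Lambda:|J\setminus Z_\mu|\leq2^{-q}|J|\}.
\]
By Lemma~\ref{lem:corner}, only countably many parameters are corners of one of these sets. Let $\lambda$ be a transversal parameter which is not such a corner, and suppose that $x\in FHC(S)$, where $\phi=\phi_\lambda$ and $S=\phi(T)$. We will contradict Proposition~\ref{prop:rare}.

\smallskip
\noindent\textbf{Step 1: the target.} As $S$ is hypercyclic, $\phi$ is non-constant. Choose $r\geq1$ with
\[
r\geq\#\Sigma_\lambda(v)+\#\{z\in\sigma(T):\phi'(z)=0\}\qquad\text{for all }v\neq0.
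\]
The adjoint of a hypercyclic operator has no eigenvalue, so $\ell,S^*\ell,\dots,S^{*r}\ell$ are linearly independent for every non-zero $\ell\in X^*$. After multiplying $\ell$ by a large constant, the open set
\[
V=\{u:\|u\|<1,\ |\ell(S^lu)|<2^{-r-2}\text{ for }0\leq l<r,\ |\ell(S^ru)-1|<1/4\}
\]
is therefore non-empty. The set $A'=\{m:S^mx\in V\}$ has positive lower density. It is contained in $\mathcal N_\lambda$ and in the set $A$ of Proposition~\ref{prop:rare}.

Along $\U$, the measures $\frac1N\sum_{m\in A',\,m\leq N}\delta_{m/N}$ converge weakly to a measure $f(s)\,ds$ on $[0,1]$. We have $0\leq f\leq1$, $\int f>0$, and $f=0$ almost everywhere outside $Z_\lambda$. Choose $\delta>0$ such that the set $E$ of Lebesgue points $s\in Z_\lambda$ of $f$ with $f(s)>2\delta$ has positive measure.

\smallskip
\noindent\textbf{Step 2: the neighboring parameters.} Let $q$ be so large that $(d+2)2^{-q}<1/100$. By the Lebesgue density theorem, there is a rational interval $J$ with $|J\setminus E|\leq2^{-q}|J|$. Thus $\lambda\in\Lambda(J,q)$, and $\lambda$ is not a corner of this set. By Carath\'eodory's theorem, there are $\lambda_0,\dots,\lambda_d\in\Lambda(J,q)\setminus\{\lambda\}$ and $c_0,\dots,c_d\geq0$ with sum $1$ such that
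\begin{equation}\label{eq:eta}
\eta_j:=|\lambda_j-\lambda|\leq|J|e^{-q/|J|}\qquad\text{and}\qquad\Big|\sum_jc_j\frac{\lambda_j-\lambda}{\eta_j}\Big|\leq\frac1q.
\end{equation}
We restrict $q$ to a subsequence along which the $c_j$ converge and $(\lambda_j-\lambda)/\eta_j\to v_j$. Writing again $c_j$ for the limits, we have $\sum_jc_jv_j=0$, and we may assume that $c_0>0$. Put $\psi_j=\phi_{\lambda_j}$ and $b_j=\partial_{v_j}\phi_\lambda$. Then \ref{C1} holds. Fix $\kappa\geq1$ such that $e^\kappa$ bounds the norms of $S$ and of all the $\psi_j(T)$.

Let $\Xi\subset\T$ be a set of $r$ points containing $\phi(\Sigma_\lambda(v_0))$ and the unimodular values of $\phi$ at its critical points in $\sigma(T)$. If $z\in\sigma(T)$ and $\phi(z)\in\T\setminus\Xi$, then $\re(b_0/\phi)(z)\neq0$, while $\sum_jc_j\re(b_j/\phi)(z)=0$. Hence \eqref{eq:Xi} holds.

\smallskip
\noindent\textbf{Step 3: the base point.} Let $Z=Z_\lambda\cap Z_{\lambda_0}\cap\dots\cap Z_{\lambda_d}$, so that $|J\setminus Z|\leq(d+2)2^{-q}|J|$. Replace each component of $J\setminus Z$ by the concentric open interval three times as long, and let $O$ be the union of these intervals. Put $h(s)=\dist(s,\R\setminus O)$. We use Marcinkiewicz's estimate
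\[
\int_{\R\setminus O}\int_\R\frac{h(s)}{(s-t)^2}\,ds\,dt\leq\int_Oh(s)\frac2{h(s)}\,ds=2|O|\leq6(d+2)2^{-q}|J|.
\]
The points of $E\setminus O$ in the middle third of $J$ form a set of measure at least $|J|/4$. So one of them, $t$, satisfies
\begin{equation}\label{eq:marc}
\int_\R\frac{h(t+u)}{u^2}\,du\leq24(d+2)2^{-q}.
\end{equation}
We also note that
\begin{equation}\label{eq:prev}
|s-t|\leq|J|/4\ \implies\ [s-h(s),s]\cap Z\neq\varnothing.
\end{equation}
Indeed, if such an $s$ is not in $Z$, it lies in a component $I$ of $J\setminus Z$ of length less than $|J|/100$. The left endpoint of $I$ is in $Z$, and $h(s)\geq|I|$.

\smallskip
\noindent\textbf{Step 4: the comparison sequence.} Since $t\in E$, we can choose $\rho>0$ so small that $q\rho\leq|J|/40$, that $2q\rho\leq t\min_j\eta_j$, and that
\[
\int_{t-R\rho}^{t+R\rho}f(s)\,ds>3\delta R\rho\qquad(R=1,\dots,q).
\]
Let $\veps=2^{-q}\rho$. For $N\in\N$, define
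\[
n=\lfloor tN\rfloor,\quad M=\lceil\rho N\rceil,\quad W=\lfloor|J|N/5\rfloor,\quad\omega(k)=\kappa N\big(h(t+k/N)+5\veps\big).
\]
The following properties hold for all $N$ in some member of $\U$, and we fix such an $N=N(q)$:
\begin{itemize}
\item $\veps N\geq1$, $M\geq q$, $K_j\geq qM$, $K_j\leq2\eta_jn$ and $|J|n/6\leq W\leq n$;
\item every point of $Z$ is within $\veps$ of $\frac1N\mathcal N_\mu$, for each $\mu\in\{\lambda,\lambda_0,\dots,\lambda_d\}$;
\item $\#\{k:|k|\leq RM,\ n+k\in A\}\geq2\delta RM$ for $R=1,\dots,q$.
\end{itemize}

By the first property and \eqref{eq:eta}, $\frac Wn\log\frac W{K_j}\geq(q-3)/6$, so \ref{C2} holds. The function $\omega$ is $\kappa$-Lipschitz, and a change of variables together with \eqref{eq:marc} gives
\[
\int_\R\frac{\omega(Ms)}M\frac{ds}{1+s^2}\leq\kappa\int_\R\frac{h(t+u)}{u^2}du+5\pi\kappa\frac{\veps N}M\lesssim2^{-q}.
\]
This is \ref{C3}. To check \ref{C4}, let $|k|\leq W$, $s=t+k/N$ and $\mu\in\{\lambda,\lambda_0,\dots,\lambda_d\}$. By \eqref{eq:prev} applied at $s-2\veps$, there is $s'\in Z$ with $s-h(s)-4\veps\leq s'\leq s-2\veps$. By the second property, there is $m\in\mathcal N_\mu$ with $|m-s'N|\leq\veps N$. Then $0\leq n+k-m\leq N(h(s)+5\veps)$, so that $\|\phi_\mu(T)^{n+k}x\|\leq e^{\kappa(n+k-m)}\leq e^{\omega(k)}$.

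We have built a comparison sequence satisfying \eqref{eq:Xi}. The third property contradicts Proposition~\ref{prop:rare}.
\end{proof}

\subsection{Polynomials of an operator}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
By Theorem~\ref{thm:known}$(b)$, it suffices to consider the polynomials of a fixed degree $p\geq1$ with positive leading coefficient. They form an open subset of $\R^{2p+1}$. By Theorem~\ref{thm:main} with $\Omega=\C$, we only have to show that each such $P$ is transversal. A direction is a non-zero polynomial $b$ of degree at most $p$ whose coefficient of $z^p$ is real. Write $P^*(w)=\overline{P(\overline w)}$, and define $b^*$ likewise. If $|P(z)|=1$ and $\re(b/P)(z)=0$, then $(z,\overline z)$ is a common zero of
\[
P(z)P^*(w)-1\qquad\text{and}\qquad b(z)P^*(w)+b^*(w)P(z).
\]
If these polynomials have no common factor, B\'ezout's theorem gives at most $4p^2$ such points, as required.

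Otherwise, both vanish on an irreducible curve. On its compact normalization, $z$ and $w$ are meromorphic functions, and $z$ is non-constant since $P^*$ is. So $z$ takes every value. At a point where $P(z)=0$, the first equation forces $w=\infty$. Then $(b/P)(z)=-(b^*/P^*)(w)$ is finite there, because $\deg b\leq p$. Thus the rational function $b/P$ has no pole, even at infinity, and it is a constant $c$. Comparing leading coefficients shows that $c$ is real. The two equations now give $2c=0$, hence $b=0$, a contradiction.
\end{proof}

\section{Common frequent hypercyclicity for countable families}\label{sec:countable}

From now on $\Omega\supset\overline\D$. For $z\in\D$ we write $E(z)=(z^k)_{k\geq0}$, so that $\phi(B)E(z)=\phi(z)E(z)$. If $z$ ranges over a set with an accumulation point in $\D$, these vectors span a dense subspace of $\ell^p$ and of $c_0$, by the identity theorem.

\begin{theorem}\label{thm:countable}
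Let $\mathcal K\subset\HH$ be compact and let $\mathcal F\subset\mathcal K$ be countable. Then the operators $\phi(B)$, $\phi\in\mathcal F$, have a common frequently hypercyclic vector in $\ell^p$, $1\leq p<+\infty$, and in $c_0$.
\end{theorem}

It suffices to work in $\ell^1$, which embeds densely in the other spaces. As in \cite{CEMM,MM}, different operators will be served on different blocks of a geometric subdivision of $\N$. The point is that the ratio of this subdivision can be chosen independently of the symbol and of the target. Fix $\kappa\geq1$ with $\|\phi(B)\|\leq e^\kappa$ for $\phi\in\mathcal K$.

\begin{lemma}\label{lem:stage}
There are integers $L_1\geq1$ and $L_2\geq3\kappa L_1+1$ with the following property. For each $\phi\in\mathcal K$ there is a dense set $\mathcal V_\phi\subset\ell^1$, consisting of finite sums of eigenvectors of $\phi(B)$ with unimodular eigenvalues, such that for every $v\in\mathcal V_\phi$, every $N\geq N(\phi,v)$ and every $x$ supported in $[0,N]$ with $\|x\|\leq1$, there is $x'$ supported in $[0,L_2N]$ with
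\[
\|x'-x\|\leq e^{-N}\qquad\text{and}\qquad\|\phi(B)^n(x'-v)\|\leq e^{-N}\quad(2L_1N\leq n\leq3L_1N).
\]
\end{lemma}

\begin{proof}
Every $\phi\in\HH$ has a non-critical point in $\D$ at which $|\phi|=1$. By Rouch\'e's theorem and compactness, there are $\alpha,\rho\in(0,1)$ such that each $\phi\in\mathcal K$ admits $\zeta_*\in\T$ and a holomorphic map $w:\D(0,8\alpha)\to\D(0,\rho)$ with $\phi(w(u))=\zeta_*e^u$. Let $\mathcal V_\phi$ be the span of the vectors $E(w(i\theta))$, $-\alpha<\theta<\alpha$. Below, implied constants may depend on $\phi$ and $v$, whereas all named constants depend only on $\mathcal K$.

\smallskip
\noindent\textbf{Step 1: damping the orbit of $x$.} Let $a=w(-\alpha)$ and let $\varphi(u)=(a-u)/(1-\overline au)$, an involution of $\D$. Since $|a|<\rho$, there are $t<s_1<1$ and $\rho_1\in[\rho,1)$ such that $|\varphi(u)|\leq t$ for $|u|\leq1/2$ and $|\varphi(u)|\leq\rho_1$ for $|u|\leq s_1$. By equicontinuity of $\mathcal K$, there is $s_0\in(0,s_1)$ such that $|\phi(\varphi(u))|\leq e^{-\alpha/2}$ for $|u|\leq s_0$. Expand $E(\varphi(u))=\sum_ju^jE_j$. Cauchy's estimates give
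\[
|E_j(k)|\leq s_1^{-j}\rho_1^k,\qquad\|\phi(B)^nE_j\|\lesssim s_0^{-j}e^{-\alpha n/2}.
\]
We can write $x=\int E(z)\,d\nu(z)$, where $\nu$ has density $\sum_kx_kz^{-k}$ with respect to normalized length on $|z|=1/2$. Hence $x=\sum_jc_jE_j$, with $c_j=\int\varphi^jd\nu$ and $|c_j|\leq2^Nt^j$. Choose integers $L_0$ and then $L_1$ such that
\[
2(t/s_1)^{L_0}\leq e^{-2},\qquad2s_0^{-L_0}e^{-\alpha L_1}\leq e^{-2},\qquad\alpha L_1\geq4.
\]
Put $m=L_1N$ and $\widetilde x=\sum_{j\leq L_0N}c_jE_j$. Then
\[
\|\widetilde x-x\|\lesssim e^{-2N},\qquad|\widetilde x(k)|\lesssim2^N\rho_1^k,\qquad\|\phi(B)^n\widetilde x\|\lesssim e^{-2N}\quad(n\geq2m).
\]

\smallskip
\noindent\textbf{Step 2: reaching $v$.} Suppose first that $v=E(z_0)$ with $z_0=w(i\theta)$, and let
\[
y=\frac1{2\pi i}\int_{\alpha-3i\alpha}^{\alpha+3i\alpha}E(w(i\theta+u))\exp\Big(-mu+\frac{mu^2}{2\alpha}\Big)\frac{du}u.
\]
On this segment the exponential has modulus at most $e^{-m\alpha/2}\leq e^{-2N}$. Applying $\phi(B)^n$ multiplies the integrand by $\phi(z_0)^ne^{nu}$. Let $2m\leq n\leq3m$. The real part of $(n-m)u+mu^2/(2\alpha)$ is at most $-m\alpha/2$ on the left side of the rectangle with vertices $\pm\alpha\pm3i\alpha$, and at most $-2m\alpha$ on its horizontal sides. The residue at $0$ is $\phi(z_0)^nE(z_0)=\phi(B)^nv$. Therefore
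\[
|y(k)|\lesssim e^{-2N}\rho^k,\qquad\|\phi(B)^n(y-v)\|\lesssim e^{-2N}\quad(2m\leq n\leq3m).
\]
By linearity, such a $y$ exists for every $v\in\mathcal V_\phi$.

\smallskip
\noindent\textbf{Step 3: truncation.} Choose $L_2\geq3\kappa L_1+1$ with $2\rho_1^{L_2}\leq e^{-2-3\kappa L_1}$, and let $x'$ be the restriction of $\widetilde x+y$ to $[0,L_2N]$. The discarded part has norm $\lesssim e^{-2N-3\kappa m}$. So both quantities in the statement are $\lesssim e^{-2N}$, hence at most $e^{-N}$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:countable}]
Enumerate as $(\phi_j,v_j)_{j\geq0}$ the pairs formed by $\phi\in\mathcal F$ and an element of a countable dense subset of $\mathcal V_\phi$. Let $N_s=L_2^s$ and $x_1=0$. Suppose that $x_s$ is supported in $[0,N_s]$, and write $s=2^j(2l+1)$. If $N_s\geq N(\phi_j,v_j)$, let $x_{s+1}$ be given by Lemma~\ref{lem:stage} applied to $\phi_j$, $v_j$, $N_s$ and $x_s$. Otherwise let $x_{s+1}=x_s$. As $\sum_se^{-N_s}\leq1$, all these vectors have norm at most $1$. They converge to some $x$, and $\|x-x_{s+1}\|\leq2e^{-L_2N_s}$.

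Fix $j$. For $s=2^j(2l+1)$ large and $2L_1N_s\leq n\leq3L_1N_s$,
\[
\|\phi_j(B)^n(x-v_j)\|\leq e^{-N_s}+2e^{(3\kappa L_1-L_2)N_s}\leq3e^{-N_s}.
\]
Let $\veps>0$. Since $v_j$ is a finite sum of unimodular eigenvectors, the set of $n$ such that $\|\phi_j(B)^nv_j-v_j\|<\veps$ has bounded gaps. The integers $s$ above form an arithmetic progression. Hence $\{n:\|\phi_j(B)^nx-v_j\|<2\veps\}$ has positive lower density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polyB}]
Necessity is Theorem~\ref{thm:poly}. For sufficiency, apply Theorem~\ref{thm:countable} to a countable set of representatives in $\mathcal P$, and then Theorem~\ref{thm:known}$(b)$.
\end{proof}

\begin{example}
The symbol $a+bz$ belongs to $\HH$ exactly when $\big||a|-1\big|<|b|$. A relatively compact subset of this region gives a family $(aI+bB)$ with a common frequently hypercyclic vector if and only if it meets only countably many circles $\{(\xi a,\xi b):\xi\in\T\}$. For $a=0$ we recover the existence part of Theorem~\ref{thm:known}$(c)$.
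\end{example}

\begin{corollary}
Any finite family of non-scalar convolution operators on $H(\C)$ has a common frequently hypercyclic function.
\end{corollary}

\begin{proof}
These operators are of the form $\phi(\frac d{dz})$, with $\phi$ a non-constant entire function of exponential type. For $R$ large, each of the finitely many symbols takes a unimodular value in $\D(0,R)$. The map $x\mapsto\sum_kx_k(Rz)^k/k!$ from $\ell^1$ to $H(\C)$ is continuous, has dense range, and intertwines $\phi(RB)$ with $\phi(\frac d{dz})$. Apply Theorem~\ref{thm:countable}.
\end{proof}

\section{Common frequent hypercyclicity for uncountable families}\label{sec:uncountable}

\subsection{Operators sharing a curve of unimodular eigenvectors}

The construction of an invariant Gaussian measure from unimodular eigenvectors is due to Flytzanis \cite{Fly} and to Bayart and Grivaux \cite{BG}. For each operator, the ergodic theorem then gives frequently hypercyclic vectors outside a null set. We show that the null set can be taken independent of the operator, in the spirit of the Wiener--Wintner theorem \cite{WW}.

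\begin{theorem}\label{thm:WW}
Let $X$ be a complex Banach space and let $\mathcal E:[0,1]\to X\setminus\{0\}$ be a real-analytic map whose range spans a dense subspace. There is $x\in X$ which is frequently hypercyclic for every non-scalar operator $S$ on $X$ admitting each $\mathcal E(s)$ as an eigenvector with a unimodular eigenvalue.
\end{theorem}

\begin{proof}
Let $\mathbf W$ be a complex Brownian motion on $[0,1]$. For $f\in C^1([0,1],X)$, put
\[
I(f)=\int_0^1f\,d\mathbf W:=f(1)\mathbf W(1)-\int_0^1f'(s)\mathbf W(s)\,ds,
\]
so that $\|I(f)\|\leq2\|\mathbf W\|_\infty\|f\|_{C^1}$. For $\ell\in X^*$, the variable $\ell(I(f))$ is a rotation-invariant complex Gaussian, with variance proportional to $\int|\ell\circ f|^2$. So the law of $I(f)$ does not change when $f$ is multiplied by a unimodular $C^1$ function. The law $\mu$ of $x=I(\mathcal E)$ is a centered Gaussian measure carried by no closed hyperplane, hence it has full support \cite{Bog}.

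If $S$ is as in the statement, then $S\mathcal E(s)=e^{ig(s)}\mathcal E(s)$ with $g$ real-valued, real-analytic and non-constant on $[0,1]$. Thus $S^nx=I(e^{ing}\mathcal E)$. For $m\geq2$, let $\mathcal G_m$ be the set of real functions $g$ on $[0,1]$ which extend holomorphically, with modulus at most $m$, to the $1/m$-neighborhood of $[0,1]$ in $\C$, and which satisfy
\[
\Big|\int_0^1e^{ing(s)}ds\Big|\leq m|n|^{-1/m}\qquad(n\in\mathbb Z\setminus\{0\}).
\]
By van der Corput's lemma \cite[Chapter VIII]{Stein}, every non-constant real-analytic $g$ lies in some $\mathcal G_m$. Fix $m$ and a $1$-Lipschitz function $\Theta:X\to[0,1]$, and put
\[
\Theta_{N,g}=\frac1N\sum_{n<N}\Theta\big(I(e^{ing}\mathcal E)\big),
\]
a random variable with mean $\int\Theta\,d\mu$. We claim that, almost surely,
\begin{equation}\label{eq:unif}
\sup_{g\in\mathcal G_m}\Big|\Theta_{N,g}-\int\Theta\,d\mu\Big|\longrightarrow0.
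\end{equation}
This suffices. Indeed, $X$ is separable, so there is a countable family of non-zero functions $\Theta$ such that every non-empty open set contains the support of one of them, and each has positive integral.

Let $g\in\mathcal G_m$ and $\mathcal K_N(s,t)=\frac1N\sum_{n<N}e^{in(g(s)-g(t))}$. Then
\[
\|\mathcal K_N\|_{L^2([0,1]^2)}^2=\frac1{N^2}\sum_{n,n'<N}\Big|\int_0^1e^{i(n-n')g}\Big|^2\lesssim N^{-1/m}.
\]
Hence, for $h\in L^2(0,1)$,
\[
\frac1N\sum_{n<N}\Big|\int_0^1e^{ing}h\Big|^2=\iint\mathcal K_N(s,t)h(s)\overline{h(t)}\,ds\,dt\lesssim N^{-1/(2m)}\|h\|_2^2.
\]
Extending $\mathcal E$ to a smooth $2$-periodic map, we can write $\mathcal E(s)=\sum_{k\in\mathbb Z}e^{i\pi ks}x_k$ with $\sum_k\|x_k\|<+\infty$. The previous estimate, applied to each $e^{i\pi ks}h(s)$, gives
\[
\frac1N\sum_{n<N}\Big\|\int_0^1e^{ing}\mathcal Eh\Big\|\lesssim N^{-1/(4m)}\|h\|_2.
\]
The left-hand side bounds the change in $\Theta_{N,g}$ when $\mathbf W$ is replaced by $\mathbf W+\int_0^\cdot h$. The Gaussian concentration inequality for functionals which are Lipschitz along the Cameron--Martin space \cite[Section 4.5]{Bog} now gives $c>0$, independent of $g$, such that
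\begin{equation}\label{eq:conc}
\mathbb P\Big(\Big|\Theta_{N,g}-\int\Theta\,d\mu\Big|>\veps\Big)\leq2\exp\big(-c\veps^2N^{1/(2m)}\big)\qquad(\veps>0).
\end{equation}

Cover $[0,1]$ by finitely many discs of radius $1/(4m)$ centered on it. Rounding the first $O(\log N)$ Taylor coefficients at each center, we see that $\mathcal G_m$ contains an $N^{-3}$-net for the $C^1$ norm with $\exp(O(\log^2N))$ elements. By \eqref{eq:conc} and the Borel--Cantelli lemma, \eqref{eq:unif} holds almost surely when the supremum is restricted to this net. Finally, for $g,\widetilde g\in\mathcal G_m$ and $n<N$, we have $\|(e^{ing}-e^{in\widetilde g})\mathcal E\|_{C^1}\lesssim N^2\|g-\widetilde g\|_{C^1}$. So passing from $g$ to the nearest point of the net changes $\Theta_{N,g}$ by $O(\|\mathbf W\|_\infty/N)$. This proves \eqref{eq:unif}.
\end{proof}

Taking $\mathcal E(s)=E(\gamma(s))$, where $\gamma$ parametrizes an arc, we obtain the following.

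\begin{corollary}\label{cor:arc}
Given an arc in $\D$, there is a vector of $\ell^p$, $1\leq p<+\infty$, or of $c_0$, which is frequently hypercyclic for $\phi(B)$ for every non-constant $\phi\in H(\Omega)$ that is unimodular on this arc.
\end{corollary}

\begin{example}
All the operators $e^{ih(B)}$, where $h$ is a non-constant entire function with real Taylor coefficients, share a frequently hypercyclic vector in $\ell^2$. This family is infinite-dimensional.
\end{example}

\subsection{Analytic families}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Corollary~\ref{cor:arc} gives $(iii)\Rightarrow(i)$, and $(i)\Rightarrow(ii)$ is trivial. The assertion on countable sets follows from Theorem~\ref{thm:countable}.

\smallskip
\noindent\textbf{Case $d=1$.} Suppose that uncountably many $\phi_t(B)$ share a frequently hypercyclic vector. We prove $(iii)$. By Theorem~\ref{thm:main}, the set $\Sigma_t(1)\subset\overline\D$ is infinite for uncountably many $t$.

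Fix such a $t$ and an accumulation point $z_*$ of $\Sigma_t(1)$. In a suitable conformal coordinate $u$ centered at $z_*$, we have $\phi_t=\phi_t(z_*)\exp(u^k)$. So, near $z_*$, the set $\{|\phi_t|=1\}$ is a finite union of regular analytic curves through $z_*$. One of them contains points of $\Sigma_t(1)$ accumulating at $z_*$, hence $\partial_t|\phi_t|$ vanishes along it. This curve is not contained in $\T$. Otherwise $|\phi_t|=1$ on $\T$ by analyticity, and then $|\phi_t|<1$ on $\D$, contrary to $\phi_t\in\HH$. Thus the curve meets $\T$ in a discrete set, and it contains a point of $\D$ at which $\phi_t'\neq0$.

The surface $\mathcal M=\{(t,z)\in\Lambda\times\D:|\phi_t(z)|=1,\ \phi_t'(z)\neq0\}$ is covered by countably many analytic charts $(t,\theta)\mapsto(t,z(t,\theta))$, defined on open rectangles, with $\phi_t(z(t,\theta))=e^{i\theta}$. By the above, in one of these charts the analytic function $(\partial_t|\phi_t|)(z(t,\theta))$ vanishes identically in $\theta$ for uncountably many $t$. So it vanishes on the whole rectangle. This means that the vector field $\partial_t$ is tangent to $\mathcal M$ there. Its integral curves are the lines $z=\text{constant}$. Consequently $|\phi_t(z)|=1$ for all $z$ in an arc and all $t$ in an interval, and hence for all $t\in\Lambda$ by analyticity.

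\smallskip
\noindent\textbf{Case $d>1$.} Assume $(ii)$. Choose a ball in $\Lambda$, with center $\lambda_0$, which meets the given set in positive measure. In polar coordinates, we see that the diameter in the direction $v$ contains uncountably many points of this set, for all $v$ in a set of positive measure on the sphere. By the first case, for each such $v$ there is an arc on which all the symbols of this diameter are unimodular. This arc lies in $\{|\phi_{\lambda_0}|=1\}$.

Apart from finitely many critical points, the set $\{|\phi_{\lambda_0}|=1\}\cap\D$ is covered by the interiors of countably many regular arcs $\gamma_k$. The arc attached to $v$ contains a subarc of some $\gamma_k$, and by analyticity the symbols of the diameter are unimodular on all of $\gamma_k$. Some $k$ is suitable for a non-null set of directions. For $z\in\gamma_k$, the analytic function $\lambda\mapsto|\phi_\lambda(z)|^2-1$ then vanishes on a set of positive measure, hence on $\Lambda$. This is $(iii)$.
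\end{proof}

\begin{example}\label{ex:two}
For $t\in\C$, let $T_t=\exp(iB+tB^2)$ on $\ell^2$. All these symbols belong to $\HH$, as they are non-constant and equal $1$ at the origin. Since $T_t^nT_s^{-n}=\exp(n(t-s)B^2)$, the Lipschitz function of \cite{Source} is $F(n)=n$ in every direction of the parameter plane.

For $t\in i\R$, the symbols are unimodular on $[-\frac12,\frac12]$, so the whole family $(T_t)_{t\in i\R}$ has a common frequently hypercyclic vector. For $t\in\R$, a common arc would lie in $\{\re(iz)=\re(z^2)=0\}=\{0\}$. So a bounded set of real parameters has a common frequently hypercyclic vector if and only if it is countable.
\end{example}

\section{Concluding remarks and open problems}\label{sec:open}

\subsection{Arbitrary families of symbols}
We have characterized common frequent hypercyclicity for relatively compact families of polynomials of $B$, for relatively compact subsets of analytic curves of symbols, and for sets of positive measure in connected analytic families. We have not done so for arbitrary sets of symbols. The obstacle is a thin set approaching, to high order, a family with a common arc, where Theorem~\ref{thm:main} may give no information.

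\begin{question}
Let $\mathcal K\subset\HH$ be compact. Does $(\phi(B))_{\phi\in\mathcal K}$ have a common frequently hypercyclic vector exactly when there are countably many arcs such that each $\phi\in\mathcal K$ is unimodular on one of them?
\end{question}

\subsection{Fr\'echet spaces}
The Banach space setting enters through the functional calculus and through the bound $\|S^k\|\leq e^{\kappa k}$, which makes the majorant $\omega$ Lipschitz. Some restriction of this kind is needed. For $\phi_t(z)=\exp(e^{it}z)$, the level curve is stationary only at $z=0$. Yet the operators $\phi_t(\frac d{dz})$ are translations, and they share a frequently hypercyclic entire function \cite{Bay}.

\begin{question}
Does Theorem~\ref{thm:poly} hold for the differentiation operator on $H(\C)$? In particular, can uncountably many operators $\frac d{dz}+tI$, $t\in\R$, share a frequently hypercyclic function?
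\end{question}

\end{document}
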